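# Sturm–Liouville zeta values from Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fucci, Gesztesy, Kirsten and Stanfill expressed the spectral zeta values $\zeta(1),\zeta(2),\dots$ of a regular self-adjoint Sturm–Liouville operator through the Taylor coefficients of its characteristic function. We give a short, self-contained proof of their theorem, for integrable coefficients and all self-adjoint boundary conditions. The resolvent is a Volterra operator minus an operator of rank at most two, and Parseval's identity computes the trace of both. The proof needs no growth estimate, eigenvalue asymptotics, contour deformation, factorization theorem or general trace theorem, and it has no case distinctions.

## 1. The theorem

Let $(a,b)$ be a finite interval. Let $p,q,r$ be real measurable functions with
$$p,r>0\ \text{a.e.},\qquad 1/p,\ q,\ r\in L^1(a,b).$$
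Let $H=L^2((a,b);r\,dx)$, with $\langle f,g\rangle=\int_a^b\bar f g\,r\,dx$. Put
$$u^{[1]}=pu',\qquad \tau u=r^{-1}\big(-(u^{[1]})'+qu\big),\qquad D=\{u:\ u,u^{[1]}\in AC[a,b],\ \tau u\in H\}.$$

The self-adjoint realizations $T$ of $\tau$ are its restrictions to $\{u\in D:Bu=0\}$, where $B:D\to\mathbb C^2$ is either *separated*,
$$Bu=\begin{pmatrix}u(a)\cos\alpha+u^{[1]}(a)\sin\alpha\\ u(b)\cos\beta-u^{[1]}(b)\sin\beta\end{pmatrix},\qquad \alpha,\beta\in[0,\pi),$$
or *coupled*,
$$Bu=\begin{pmatrix}u(b)\\u^{[1]}(b)\end{pmatrix}-e^{i\eta}R\begin{pmatrix}u(a)\\u^{[1]}(a)\end{pmatrix},\qquad \eta\in[0,\pi),\ R\in SL(2,\mathbb R).$$

Let $\theta_z$ and $\phi_z$ solve $\tau u=zu$, with initial data $(u(a),u^{[1]}(a))$ equal to $(1,0)$ and $(0,1)$ respectively. Define the map $Y_z:\mathbb C^2\to D$, the $2\times2$ matrix $M(z)$ and the *characteristic function* $F$ by
$$Y_zc=c_1\theta_z+c_2\phi_z,\qquad M(z)=BY_z,\qquad F(z)=\det M(z).$$
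Let $\lambda_j$ be the eigenvalues of $T$, repeated according to multiplicity, and put $\zeta(n)=\sum_{\lambda_j\ne0}\lambda_j^{-n}$.

**Theorem** ([1, Theorem 4.1]). *Let $m=\dim\ker T\in\{0,1,2\}$, and write $F(z)=\sum_{k\ge0}a_kz^k$. Then $a_m$ is the first nonzero coefficient. For every integer $n\ge1$, the series $\zeta(n)$ converges absolutely and*
$$\zeta(n)=-\operatorname*{Res}_{z=0}\Big[z^{-n}\frac{F'(z)}{F(z)}\Big]=-n\,b_n,\tag{1}$$
*where*
$$b_1=\frac{a_{m+1}}{a_m},\qquad b_n=\frac{a_{m+n}}{a_m}-\sum_{k=1}^{n-1}\frac kn\,\frac{a_{m+n-k}}{a_m}\,b_k\quad(n\ge2).\tag{2}$$
*In particular, if $m=0$, then $T^{-1}$ is trace class and $\operatorname{tr}T^{-1}=\zeta(1)=-a_1/a_0$.*

This is the main theorem of [1], with the same hypotheses. The analytic continuation of $\zeta$ and the regularized determinant, obtained in [1, §3] under extra smoothness assumptions, are separate results and are not treated here.

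## 2. Known proofs and what is new

Three routes to the theorem are known.

1. **Fredholm determinants and contour integrals.** The proof in [1] imports a determinant formula, a trace formula and a contour representation of $\zeta$ from Gesztesy and Kirsten [2]. It then deforms an unbounded contour, using the growth of $F$ and Weyl's eigenvalue asymptotics.

2. **Green's functions.** Fucci, Piorkowski and Stanfill [3, §3] avoid Fredholm determinants and also cover quasi-regular problems. They take as known that the resolvent is trace class and that its trace is the integral of the Green's function along the diagonal. They evaluate this integral by Wronskian identities, separately for separated and coupled conditions, and then use the contour representation.

3. **Hadamard factorization.** This is the shortest route I know of, and its idea goes back to Euler and Rayleigh. It is developed for general sequences in [4] and used for Dirichlet and Friedrichs problems in [5, §1.2]. One takes the logarithm of $F(z)=a_mz^m\prod_{\lambda_j\ne0}(1-z/\lambda_j)$. Establishing this product takes three results:
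   - $F$ has order less than one, which follows from a Prüfer-type estimate [6, §8.2];
   - the order of each zero of $F$ equals the dimension of the eigenspace, including at double eigenvalues [7, 8];
   - Hadamard's factorization theorem.

**What is new** is a proof that replaces all these inputs by one observation. Let $Vf$ solve $(\tau-z)u=f$ with zero initial data. The fundamental theorem of calculus gives
$$Vf=\int_a^b (Vf)^{[1]}(t)\,\mathbf 1_{(t,b)}\,\frac{dt}{p(t)}.$$
For each $t$, the integrand is an operator of rank at most one. It reads $f$ only to the left of $t$ and returns a function supported to the right of $t$, so its trace is zero. The trace of the resolvent therefore reduces to that of a $2\times2$ matrix.

The argument works at one fixed $z$, with no limit $z\to\infty$. The summability of $1/\lambda_j$, the equality of multiplicities and the product formula all come out as consequences.

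The individual devices are classical. For splitting an integral operator into Volterra and finite-rank parts, see [9, Ch. IX] and [10]. That a trace class Volterra operator has trace zero is also a consequence of Lidskii's theorem. Step 3 below obtains the summability and the vanishing directly, by the usual Parseval computation for a product of two Hilbert–Schmidt operators. Step 4 is the usual derivation of Newton's identities. I have not seen the theorem proved in this way.

## 3. Proof

Besides elementary calculus and power series, we use three textbook facts.

**(A)** For $z\in\mathbb C$ and $f\in H$, the equation $(\tau-z)u=f$ has exactly one solution $u\in D$ with prescribed $u(a)$ and $u^{[1]}(a)$. This is existence and uniqueness for linear systems with integrable coefficients [11, Ch. 1].

**(B)** An integral operator with square-integrable kernel is compact. A compact symmetric operator on $H$ has an orthonormal basis of eigenvectors [12, Ch. VI].

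**(C)** If $(e_j)$ is an orthonormal basis, $h\in H$, and $\ell$ is a bounded linear functional, then
$$\sum_j\ell(e_j)\langle e_j,h\rangle=\ell(h),\qquad \sum_j|\ell(e_j)\langle e_j,h\rangle|\le\|\ell\|\,\|h\|.$$
This is Parseval's identity together with the Cauchy–Schwarz inequality.

### Step 1. The initial value problem

Fix $z\in\mathbb C$. For $f\in H$, let $Vf=V_zf$ solve $(\tau-z)u=f$ with zero initial data. The Wronskian $\theta_z\phi_z^{[1]}-\theta_z^{[1]}\phi_z$ is identically $1$, so variation of constants gives
$$\begin{aligned}(Vf)(x)&=\int_a^x\big[\theta_z(x)\phi_z(y)-\phi_z(x)\theta_z(y)\big]f(y)\,r(y)\,dy,\\ (Vf)^{[1]}(x)&=\int_a^x\big[\theta^{[1]}_z(x)\phi_z(y)-\phi^{[1]}_z(x)\theta_z(y)\big]f(y)\,r(y)\,dy.\end{aligned}\tag{3}$$
Both kernels are bounded and $r\,dx$ is a finite measure. Hence $V$ is compact, and for some constant $C=C(z)$,
$$|(Vf)(x)|+|(Vf)^{[1]}(x)|\le C\|f\|\qquad(a\le x\le b).\tag{4}$$
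In particular, $BV:H\to\mathbb C^2$ is bounded.

For $w\in\mathbb C$ and $c\in\mathbb C^2$, the function $u=Y_wc-Y_zc$ has zero initial data and satisfies $(\tau-z)u=(w-z)Y_wc$. Thus
$$Y_w=Y_z+(w-z)VY_w.$$
For $w$ near $z$, this gives $Y_w=(I-(w-z)V)^{-1}Y_z$, and therefore
$$M(w)=M(z)+(w-z)\,BV\,\big(I-(w-z)V\big)^{-1}Y_z.\tag{5}$$
Since $z$ was arbitrary, $M$ and $F$ are entire, and
$$M'(z)=BVY_z.\tag{6}$$

### Step 2. The resolvent

The solutions of $(\tau-z)u=f$ are the functions $u=Vf+Y_zc$ with $c\in\mathbb C^2$. The boundary condition $Bu=0$ reads
$$BVf+M(z)c=0.$$
Taking $f=0$ shows that $z$ is an eigenvalue exactly when $F(z)=0$, and that eigenspaces have dimension at most two. If $F(z)\ne0$, solving for $c$ gives
$$(T-z)^{-1}=V-K,\qquad K=Y_z\,M(z)^{-1}BV.\tag{7}$$

The eigenvalues of $T$ are real, so $F(i)\neq0$ and the zeros of $F$ are isolated. For a real $z$ with $F(z)\ne0$, the operator (7) is compact, symmetric and injective. By (B), $H$ has an orthonormal basis $(e_j)$ with $Te_j=\lambda_je_j$.

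### Step 3. Two applications of Parseval's identity

Fix any $z\in\mathbb C$ with $F(z)\ne0$.

*The operator $V$.* For $t\in(a,b)$, put
$$\ell_t(f)=(Vf)^{[1]}(t),\qquad h_t=\mathbf 1_{(t,b)}.$$
By (3), $\ell_t(f)$ depends only on the restriction of $f$ to $(a,t)$. Hence $\ell_t(h_t)=0$.

Since $(Vf)(x)=\int_a^x\ell_t(f)\,dt/p(t)$, Fubini's theorem gives
$$\langle e_j,Ve_j\rangle=\int_a^b\ell_t(e_j)\,\langle e_j,h_t\rangle\,\frac{dt}{p(t)}.$$
By (C) and (4),
$$\sum_j\int_a^b|\ell_t(e_j)\langle e_j,h_t\rangle|\,\frac{dt}{|p(t)|}\le C\,\|r\|_{L^1}^{1/2}\,\|1/p\|_{L^1}<\infty.$$
So $\sum_j\langle e_j,Ve_j\rangle$ converges absolutely, and we may sum under the integral. By (C),
$$\sum_j\langle e_j,Ve_j\rangle=\int_a^b\ell_t(h_t)\,\frac{dt}{p(t)}=0.\tag{8}$$

*The operator $K$.* Let $\mu_1,\mu_2$ be the components of $M(z)^{-1}BV$. They are bounded functionals, and $Kf=\mu_1(f)\theta_z+\mu_2(f)\phi_z$. By (C) and (6), with absolute convergence,
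$$\sum_j\langle e_j,Ke_j\rangle=\mu_1(\theta_z)+\mu_2(\phi_z)=\operatorname{tr}\big(M(z)^{-1}M'(z)\big)=\frac{F'(z)}{F(z)}.\tag{9}$$
The last equality is the rule for differentiating a $2\times2$ determinant.

By (7), $(\lambda_j-z)^{-1}=\langle e_j,Ve_j\rangle-\langle e_j,Ke_j\rangle$. Subtracting (9) from (8) yields
$$\boxed{\ \sum_j\frac1{\lambda_j-z}=-\frac{F'(z)}{F(z)}\ }\tag{10}$$
with absolute convergence, whenever $F(z)\ne0$.

### Step 4. Comparing coefficients

Choose $\delta>0$ so that $F$ has no zeros in $0<|z|<\delta$. Every nonzero eigenvalue then satisfies
$$|\lambda_j|^{-1}\le(1+\delta^{-1})\,|\lambda_j-i|^{-1}.$$
Absolute convergence in (10) at $z=i$ gives $\sum_{\lambda_j\ne0}|\lambda_j|^{-1}<\infty$. Hence every $\zeta(n)$ converges absolutely.

For $0<|z|<\delta$, expand each term of (10) with $\lambda_j\neq0$ as a geometric series. The resulting double series has absolute sum at most $(1-|z|/\delta)^{-1}\sum_{\lambda_j\ne0}|\lambda_j|^{-1}$, so it may be rearranged:
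$$\frac{F'(z)}{F(z)}=\frac mz-\sum_{n\ge1}\zeta(n)z^{n-1}.\tag{11}$$
This proves the first equality in (1). The residue of $F'/F$ at $0$ is the order of vanishing of $F$, so (11) also shows that $a_m$ is the first nonzero coefficient.

Multiply (11) by $zF(z)$ and compare the coefficients of $z^{m+n}$:
$$n\,a_{m+n}=-\sum_{k=1}^n\zeta(k)\,a_{m+n-k}\qquad(n\ge1).$$
After division by $na_m$, this says that the numbers $-\zeta(n)/n$ satisfy the recursion (2). They therefore equal $b_n$, which proves (1).

Finally, if $m=0$, then $T^{-1}$ is diagonal in the basis $(e_j)$, with absolutely summable entries $1/\lambda_j$. It is thus trace class, and its trace is $\zeta(1)=-a_1/a_0$. ∎

## 4. Consequences and a check

**Multiplicities and the product formula.** Taking residues in (10) shows that the order of every zero of $F$ equals the dimension of the corresponding eigenspace. Moreover, the product
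$$P(z)=a_mz^m\prod_{\lambda_j\ne0}(1-z/\lambda_j)$$
converges locally uniformly, and $P'/P=F'/F$ by (10). So $F/P$ is constant off the spectrum, and letting $z\to0$ gives $F=P$. For $F(z_0)\ne0$, it follows that
$$\det\big(I-(z-z_0)(T-z_0)^{-1}\big)=\prod_j\frac{\lambda_j-z}{\lambda_j-z_0}=\frac{F(z)}{F(z_0)}.$$
Together with (10), this recovers [2, Theorem 3.4], from which the proof in [1] starts.

**The coefficients $a_k$.** At $z=0$, equation (5) reads $M(w)=\sum_{k\ge0}w^kBV_0^kY_0$. Hence, for all boundary conditions,
$$a_k=\sum_{l=0}^k\det\big(BV_0^{\,l}\theta_0,\ BV_0^{\,k-l}\phi_0\big).$$
The functions $V_0^{\,l}\theta_0$ and $V_0^{\,l}\phi_0$ are the iterated integrals of [1, §3.1].

**Sign-changing $p$.** The positivity of $p$ was never used. The proof holds word for word for real $p$ with $1/p\in L^1(a,b)$, in which case $T$ need not be bounded below.

**A check with $m=2$.** Take $\tau=-d^2/dx^2$ on $(0,1)$, with the Krein–von Neumann conditions $\eta=0$ and $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then
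$$F(z)=2-2\cos\sqrt z-\sqrt z\sin\sqrt z=\frac{z^2}{12}-\frac{z^3}{180}+\frac{z^4}{6720}-\cdots.$$
The recursion gives $\zeta(1)=\frac1{15}$ and $\zeta(2)=\frac1{225}-\frac1{280}=\frac{11}{12600}$, in agreement with [1, Example 5.5].
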